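\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\overline{S}}
\newcommand{\bZ}{\overline{Z}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem*{exam*}{Example}
\newtheorem*{defi*}{Definition}

\title{\bf Calabi--Yau varieties of maximal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The bound of van der Geer and Katsura for the height of a Calabi--Yau variety is shown to be sharp, in all but finitely many characteristics, for every versal family with big monodromy in dimension at least three. All smaller heights occur as well, and the varieties of maximal finite height satisfy an asymptotic mass formula. In particular, in large characteristic the finite heights of smooth quintic threefolds are exactly $1,\dots,102$.
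\end{abstract}

\section{Introduction}

The formal group of an elliptic curve in characteristic $p$ has height $1$ or $2$. Curves of height $2$ exist for every $p$, and the mass formula of Eichler and Deuring says how many: weighted by their automorphisms, there are $(p-1)/24$. One proof identifies them with the zeros of a section of a line bundle on the moduli stack, and computes the degree of that bundle.

A Calabi--Yau $n$-fold also has a one-dimensional formal group \cite{AM}. Van der Geer and Katsura \cite{GK:CY} proved that its height, if finite, is at most $m+1$, where $m=h^{n-1,1}$. This leaves the problem of which heights occur. For K3 surfaces the finite heights stop at $10$, about half of the bound. In higher dimensions, what is known comes from examples. Goto \cite{Goto} found threefolds of heights $42$ and $82$ using weighted hypersurfaces. Kawakami, Takamatsu and Yoshikawa \cite{KTY} found a quintic threefold of height $60$ over $\FF_2$; the bound for quintics is $102$. They also realised every height in every characteristic by a hypersurface whose dimension is allowed to vary. To my knowledge, there is no dimension $n\geqslant3$ and no prime for which the heights of the Calabi--Yau hypersurfaces in $\PP^{n+1}$ have been determined.

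Our starting point is Szymik's construction of K3 spectra \cite{Szymik}. It rests on the fact, due to \cite{GK:K3} and \cite{Ogus:Strata}, that each height stratum is cut out of the previous one by a section of a line bundle, so that these sections form a regular sequence. Szymik uses the sequence locally, to verify Landweber's criterion. Here it will be used globally. If there were a regular sequence of length $m$ on a compact moduli space, the number of its common zeros would be a product of degrees. Two things can spoil this count: the zeros may escape to the boundary, or they may have infinite height, as they do for K3 surfaces.

We show that both effects are negligible if $n\geqslant3$, the monodromy is big, and $p$ is large. It follows that \emph{every height from $1$ to $m+1$ occurs}. For hypersurfaces, the number of varieties of height $m+1$ over $\overline\FF_p$ is asymptotic to a positive multiple of $p^{m(m+1)/2}$. These results are Propositions \ref{prop:all} and \ref{prop:hyp}, and both are deduced from Theorem \ref{thm:main}. Proposition \ref{prop:spectra} gives the resulting ring spectra. Finitely many primes are excluded for each family, and the proof does not say which.

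Several of the methods have a history. Ogus \cite{Ogus:Hasse} used the Gauss--Manin connection to bound the multiplicities of the Hasse invariant. We control all strata by means of the Ax--Schanuel theorem \cite{BT,BCFN} and the work of Baldi, Klingler and Ullmo \cite{BKU} on Hodge loci. Urbanik \cite{Urbanik} has earlier used jets to carry such transcendence results to large primes, in the study of algebraic cycles. The last step follows Stepanov's method of auxiliary polynomials \cite{Stepanov}.

Sections 2 and 3 collect what is needed about the families and their heights. Section 4 contains the estimates that originate in characteristic zero, and Section 5 proves the theorem and applies it.

\section{Calabi--Yau varieties}

This section introduces the families to be studied and the bundles they carry.

\subsection{Definition of versal families}

A \emph{Calabi--Yau $n$-fold} is a smooth projective variety of dimension $n$ with trivial canonical bundle and $\mathrm H^i(\cO)=0$ for $0<i<n$. We always assume $n\geqslant3$.

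Let $X\to S$ be a smooth projective family of these, where $S$ is a smooth, geometrically connected variety over a number field $K\subset\CC$. Let $H$ be the primitive part of the relative de Rham cohomology in degree $n$, and let $r$ be its rank. It has a connection $\nabla$, a pairing $\langle\,,\rangle$ and a Hodge filtration. We write
\[
\lambda=\Fil^n,\qquad E=\Fil^1/\Fil^2,
\]
so that $\Fil^1=\lambda^\perp$ and $H/\Fil^1\cong\lambda^{-1}$. The rank of $E$ is $m$, and we assume $m\geqslant1$. Let $G$ be the symplectic group of the pairing if $n$ is odd, and the special orthogonal group if $n$ is even.

\begin{defi*}
The family is \emph{versal} if its Kodaira--Spencer map is an isomorphism at every point. It has \emph{big monodromy} if the Zariski closure of the monodromy group of $H$ contains $G$.
\end{defi*}

All families below are versal. Thus $\dim S=m$, and a local generator $\omega$ of $\lambda$ gives an isomorphism
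\begin{equation}\label{eq:KS}
\kappa\colon E\longrightarrow\Omega^1_S,\qquad\xi\longmapsto\langle\xi,\nabla\omega\rangle.
\end{equation}
Both properties persist if $K$ is enlarged and $S$ is replaced by a geometrically connected variety which is \'etale over it. We refer to this as \emph{localising} $S$.

\begin{exam*}
Smooth hypersurfaces of degree $n+2$ in $\PP^{n+1}$ are Calabi--Yau, with
\[
m=\binom{2n+3}{n+1}-(n+2)^2.
\]
Given a smooth form, take an affine space of dimension $m$ through it which is transverse to its $\mathrm{GL}_{n+2}$-orbit. The family is versal over a neighbourhood of the form in this space, which we call a \emph{slice}. The orbits through a slice are dense in the space of all forms. Its monodromy therefore has finite index in that of the universal family, and it is big by \cite{Beauville}.
\end{exam*}

\subsection{The conjugate filtration}

Data over $K$ will be spread out over the ring of integers with finitely many primes inverted. A statement \emph{for large $p$} concerns the base change to any algebraically closed field $k$ of characteristic $p$, where $p$ exceeds a bound that depends only on the data over $K$. The letter $c$ denotes a positive constant that depends only on these data and may grow from line to line. The same holds for the constants implied by $O(\ )$.

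For large $p$, the Hodge sheaves are locally free and the Hodge spectral sequence degenerates. Let $N_1\subset Q$ be the first two steps of the conjugate filtration in degree $n$. The Cartier isomorphism identifies $N_1$ with $F^*\lambda^{-1}$, where $F$ is the absolute Frobenius, and gives an exact sequence
\begin{equation}\label{eq:Q}
0\longrightarrow F^*\lambda^{-1}\longrightarrow Q\longrightarrow F^*E\longrightarrow0.
\end{equation}
Both subbundles are horizontal, and $\nabla$ induces the canonical connections on the outer terms \cite{Katz}.

The bundle $Q$ is an isotropic subbundle of $H$. Indeed, the conjugate filtration is multiplicative. The products of $Q$ with the polarisation and with itself therefore lie in the steps built from $\cO$, $\Omega^1$ and $\Omega^2$, in degrees $n+2$ and $2n$. These steps vanish because $n\geqslant3$ and $h^{2,n}=h^{0,n-2}=0$.

\subsection{Compactifications}

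\begin{lemm}\label{lem:compact}
After localising $S$, there is a smooth projective compactification $\bS$ to which $H$ extends as a bundle filtered by subbundles, with the following properties. The intersection number $\lambda^m$ is positive. For large $p$, the bundle $Q$ extends to a subbundle of $H$ on $\bS_k$, and \eqref{eq:Q} extends to an exact sequence there.
\end{lemm}

\begin{proof}
By weak semistable reduction \cite[Theorem 0.3]{AK}, after localising $S$ there is a morphism $g\colon Y\to\bS$ of projective varieties, with $\bS$ smooth, which is toroidal without horizontal boundary, is equidimensional, and has reduced fibres. Over $S$ it is smooth and has a fibrewise birational morphism to $X$.

The morphism $g$ is log smooth and saturated. Its logarithmic Hodge sheaves are locally free, its Hodge spectral sequence degenerates, and its logarithmic de Rham cohomology is Deligne's extension, with nilpotent residues \cite[\S\S6--7]{IKN}. Over $S$, the variation $H$ is a direct summand of that cohomology. The projector extends, since Deligne's extension is functorial, and by density it preserves the Hodge subbundles. Its image is the required extension of $H$. The number $\lambda^m$ is the integral over $S(\CC)$ of the $m$th power of the Chern form of the Hodge metric \cite[Theorem 5.20]{Kollar}. This form is positive by Griffiths' curvature formula and \eqref{eq:KS}.

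Local freeness and degeneration persist for large $p$. A saturated morphism in characteristic $p$ is of Cartier type \cite{Tsuji}, so the logarithmic Cartier isomorphism holds \cite[Theorem 4.12]{Kato}. The conjugate spectral sequence of $g$ thus starts with the Frobenius pullbacks of the Hodge bundles, and it degenerates by a count of ranks. Take the preimage of the summand $F^*E$ in the second step of the resulting filtration. This is a subbundle, and it is an extension of $F^*E$ by $F^*\lambda^{-1}$. Over $S_k$ it equals $Q$, by naturality of the Cartier isomorphism. Hence it lies in $H$ everywhere.
\end{proof}

\section{Artin--Mazur formal groups}

This section describes the height strata in terms of \eqref{eq:Q}. The description follows that for K3 surfaces in \cite{GK:K3,Ogus:Strata}; see also \cite{GK:CY}, and \cite{TY} for an explicit counterpart for hypersurfaces. Throughout, $p$ is large.

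\subsection{Heights}

The \emph{height} of a point $x\in S(k)$ is that of the Artin--Mazur formal group of $X_x$. If it is infinite, we call $x$ \emph{supersingular}. If the height is $h<\infty$, then the least slope of $\mathrm H^n_{\mathrm{cris}}(X_x)$ is $1-1/h$; otherwise all slopes are at least $1$, see \cite{AM}.

Define subspaces of $Q_x$ as follows. Put $N_0=0$. As long as $N_j\subseteq\Fil^1$, let $I_j$ be the image of $N_j$ in $E_x$, and let $N_{j+1}$ be the preimage of $F^*I_j$ under \eqref{eq:Q}. By induction these subspaces increase, and $\dim N_{j+1}=1+\dim I_j$.

\begin{lemm}\label{lem:height}
The height of $x$ is the least $h$ with $N_h\not\subseteq\Fil^1$, and it is infinite if there is no such $h$.
\end{lemm}

\begin{proof}
Let $M=\mathrm H^n_{\mathrm{cris}}(X_x)$, with Frobenius $\varphi$. Since $p$ is large, the crystalline cohomology is torsion-free and Mazur's theorem \cite[Theorem 8.26]{BO} applies. It says that $M^1=\varphi^{-1}(pM)$ is the preimage of $\Fil^1$, and that $\varphi$ on $M$ and $p^{-1}\varphi$ on $M^1$ induce the two inverse Cartier isomorphisms in \eqref{eq:Q}.

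Take any $\xi\in M\setminus M^1$. Put $\xi_1=\varphi\xi$, and put $\xi_{j+1}=p^{-1}\varphi\xi_j$ as long as $\xi_j\in M^1$. The reductions of $\xi_1,\dots,\xi_j$ span $N_j$. If $h$ is as in the statement, then $p^{1-h}\varphi^h$ maps $M\setminus M^1$ to itself. This set generates $M$, so the operator preserves $M$ and is not topologically nilpotent. The least slope is therefore $1-1/h$. If there is no such $h$, then $\varphi^jM\subseteq p^{j-1}M$ for all $j$, and all slopes are at least $1$.
\end{proof}

Suppose that $j$ is the first index for which $N_j\to E_x$ is defined but not injective. Then $\dim N_j=j$ and $I_j=I_{j-1}$, so the sequence is constant from $N_j$ on and $x$ is supersingular. We say that $x$ has \emph{type} $j$. Since $E$ has rank $m$, every point either has height at most $m+1$ or is supersingular of some type $j\leqslant m+1$.

\subsection{The height stratification}

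For $1\leqslant j\leqslant m+1$, let $Z_j\subseteq S_k$ consist of the points of finite height at least $j$ and the supersingular points of type at least $j$.

\begin{lemm}\label{lem:strata}
The set $Z_j$ is locally closed, and it is smooth of pure codimension $j-1$ unless it is empty. The spaces $N_1\subset\dots\subset N_j$ form horizontal subbundles on it. For $j\leqslant m$, the set $Z_{j+1}$ consists of those zeros of
\[
u_j\colon N_j/N_{j-1}\longrightarrow H/\Fil^1=\lambda^{-1}
\]
on $Z_j$ at which $du_j\neq0$.
\end{lemm}

\begin{proof}
We use induction, starting from $Z_1=S_k$. By definition, $Z_{j+1}$ consists of the zeros $x$ of $u_j$ at which $I_j\neq I_{j-1}$. Let $\xi$ be a local section of $N_j$. Since $N_j$ is horizontal, $\langle\nabla\xi,\omega\rangle$ vanishes at every zero $x$ of $u_j$. So the differential of $\langle\xi,\omega\rangle$ at $x$ is the restriction of $\kappa(\xi)$ to the tangent space of $Z_j$.

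Applied to sections of $N_{j-1}$, this shows that $\kappa(I_{j-1})$ lies in the conormal space of $Z_j$. The two are equal, as both have dimension $j-1$. Hence $du_j\neq0$ at $x$ exactly when $I_j\neq I_{j-1}$, and $Z_{j+1}$ is smooth of codimension $j$. On it, $I_j$ is a subbundle of $E$. Thus $F^*I_j$ is horizontal, and so is $N_{j+1}$.
\end{proof}

The sections $u_j$ are the regular sequence mentioned in the introduction. It remains to show that they have zeros.

\section{Periods}

This section limits how closely a horizontal subspace can follow an algebraic condition. From now on the family has big monodromy. After localising, we assume that $S$ is affine with \'etale coordinates $t_1,\dots,t_m$, and that $H$ has a basis in which the pairing and the Hodge filtration are constant.

\subsection{Two Schubert conditions}

For $j\leqslant m+1$, let $\Gr_j$ be the Grassmannian of isotropic subspaces of dimension $j$ in the fibre of $H$. Let $\Fl$ be the variety of isotropic flags $N_1\subset\dots\subset N_{m+1}$. Define
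\[
V_j=\{N\in\Gr_j: N\subseteq\Fil^1\},\qquad
\Sigma_j=\{N\in V_j: N\cap\Fil^2\neq0\}.
\]
As schemes, these are given by the vanishing of $N\to\lambda^{-1}$, and then of $\bigwedge^jN\to\bigwedge^jE$. At a point of type $j$ we have $N_j\in\Sigma_j$.

\begin{lemm}\label{lem:codim}
The codimension of $V_j$ in $\Gr_j$ is $j$, and that of $\Sigma_j$ is at least $m+1$. For $j<m$, the variety $V_j$ is irreducible.
\end{lemm}

\begin{proof}
Hodge symmetry gives $r\geqslant2m+2$. If $n$ is even, then $r\geqslant2m+3$, for otherwise $\Fil^2=\Fil^3$ would be horizontal. In both cases the isotropic lines form a homogeneous variety of dimension at least $2m+1$. For $i\leqslant m+1$, those in a given subspace of codimension $i$ form a subvariety of codimension $i$; for even $n$ this holds because the subspace is too large to be isotropic. Apply this to $N^\perp$. By homogeneity, the condition $N\perp\lambda$ then has codimension $j$ in $\Gr_j$.

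Now consider the pairs $\ell\subseteq N$, with $\ell$ a line and $N\in\Gr_j$. They form a variety of dimension $\dim\Gr_j+j-1$. The condition $\ell\subseteq\Fil^2$ has codimension $m+1$. If $\ell\neq\lambda$, the further condition $N\perp\lambda$ has codimension $j-1$, by the same argument in $\ell^\perp/\ell$. The condition $\ell=\lambda$ has codimension at least $2m+1\geqslant m+j$. So $\Sigma_j$ is the image of a set of codimension at least $m+j$, which gives the second claim.

Let $j<m$. The stabiliser of $\lambda$ in $G$ is connected, and by Witt's theorem it is transitive on the members of $V_j$ that do not contain $\lambda$. The other members lie in $\Sigma_j$. They cannot fill a component, because $V_j$ is locally given by $j$ equations.
\end{proof}

For K3 surfaces the lemma fails: there $\Fil^2=\lambda$, and $\Sigma_j$ has codimension $m+1-j$.

\subsection{The Ax--Schanuel theorem}

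The connection lifts the vector fields $\partial/\partial t_i$ to commuting vector fields $\partial_i$ on the frame bundle $S\times G$, and hence on $S\times\Fl$ and $S\times\Gr_j$. Their integral manifolds will be called \emph{leaves}. We use the following two theorems.

The first is the Ax--Schanuel theorem \cite[Theorem 1.1]{BT}; see also \cite[Theorem A]{BCFN}. Let $W$ be an algebraic subvariety of $S\times G$, and let $U$ be a component of its intersection with a leaf. If $\dim W-\dim U<\dim G$, then the Zariski closure of the image of $U$ in $S$ has connected algebraic monodromy group smaller than $G$.

The second is \cite[Theorem 1.5]{BKU}. Suppose that a polarised integral variation of Hodge structures has level at least $3$, and that its generic adjoint Mumford--Tate group is simple. Then the strict special subvarieties on which the period map is not constant are contained in finitely many such subvarieties. Here the level is that of the Hodge structure on the Lie algebra of $G$. It is $n$ for odd $n$ and $n-1$ for even $n$, so the theorem applies to $H$.

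\begin{lemm}\label{lem:AS}
After shrinking $S$, the following holds over $\CC$. If $W$ is a closed subset of codimension at least $m$ in $S\times\Fl$ or in $S\times\Gr_j$, then every leaf meets $W$ in isolated points.
\end{lemm}

\begin{proof}
The preimage of $W$ in $S\times G$ has dimension at most $\dim G$. An intersection of positive dimension therefore projects into a subvariety $S'\subseteq S$ of positive dimension with smaller connected monodromy group. This group is not trivial, by the theorem of the fixed part, since the period map is an immersion. It is normal in the derived generic Mumford--Tate group of $S'$ by \cite[Theorem 1]{Andre}. As $G$ is almost simple, $S'$ is not Hodge generic. By the second theorem, all such $S'$ lie in one proper closed subset of $S$, which does not depend on $W$.

The set of points of $S(\CC)$ over which the assertion fails for some $W$ is stable under $\mathrm{Aut}(\CC/K)$, because failure can be read off from formal leaves. Its closure is thus defined over $K$, and we remove it.
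\end{proof}

\subsection{Multiplicities}

Assume that the conclusion of Lemma \ref{lem:AS} holds. Let $B$ be an affine variety of parameters over $K$. Let $W$ be a closed subscheme of $S\times\Fl\times B$ or of $S\times\Gr_j\times B$ whose fibres over $B(\CC)$ have codimension at least $m$. For a function $g$ and variables $\eps=(\eps_1,\dots,\eps_m)$, put
\[
\tau g=\sum_{|\alpha|\leqslant q}\partial^\alpha g\,\frac{\eps^\alpha}{\alpha!}.
\]
Let $\cJ_q$ be the quotient of $\cO_W[\eps]/(\eps)^{q+1}$ by the elements $\tau g$, where $g$ runs through the equations of $W$.

\begin{lemm}\label{lem:mult}
For every sufficiently large $q$, the following hold after inverting finitely many primes.
\begin{enumerate}
\item[(a)] No fibre of $W$ over $B(k)$ contains the graph of a horizontal flag, or subbundle, on a smooth curve in $S_k$.
\item[(b)] On each affine open subset of $W$, the element $\eps_i$ of $\cJ_q$ is a root of a monic polynomial $\chi_i$ of degree $q$ with regular coefficients.
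\end{enumerate}
\end{lemm}

\begin{proof}
At a complex point of $W$, let $J$ be the ideal of $W$ in the local ring of the leaf, and let $\mathfrak m$ be the maximal ideal. The fibre of $\cJ_q$ is the quotient by $J+\mathfrak m^{q+1}$. If it has dimension at most $q$, then $\mathfrak m^q\subseteq J$ by Nakayama's lemma. So the closed set on which the fibre has dimension greater than $q$ is the set on which $J$ has colength greater than $q$. These sets decrease with $q$, and their intersection is empty by Lemma \ref{lem:AS}. Hence they are eventually empty. Fix such a $q$. After inverting $q!$ and finitely many more primes, all fibres of $\cJ_q$ have dimension at most $q$.

A curve as in (a), with local parameter $s$, would give a surjection from a fibre of $\cJ_q$ onto $k[s]/(s^{q+1})$ that sends $\eps_i$ to $t_i(s)-t_i(0)$. This is impossible. For (b), note that $\cJ_q$ is locally generated by $q$ elements as a module. By the Cayley--Hamilton theorem, $\eps_i^q$ lies in the submodule generated by the lower powers. This holds locally, and therefore on every affine open subset.
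\end{proof}

\subsection{Auxiliary sections}

The one unit by which the codimension of $\Sigma_j$ exceeds $m$ is used in the next lemma. We write $\cO(1)$ for the Pl\"ucker bundle.

\begin{lemm}\label{lem:aux}
Let $1\leqslant j\leqslant m+1$, and let $T\geqslant1$ be an integer. There are an integer $L\geqslant1$ and a non-zero section $P_j$ of $\cO(L)$ on $S\times\Gr_j$ such that $\partial^\alpha P_j$ vanishes on $S\times\Sigma_j$ for all $|\alpha|<TL$. If $j<m$, it can be chosen not to vanish identically on $S\times V_j$.
\end{lemm}

\begin{proof}
Put $T'=T+\deg\Gr_j$. Let $R_L$ and $R'_L$ be the parts of degree $L$ of the homogeneous coordinate rings of $\Gr_j$ and $\Sigma_j$. By Lemma \ref{lem:codim}, we can fix $L$ so large that
\[
(T'L)^m\dim R'_L<\dim R_L.
\]
Filter the coordinate ring of $S$ by the spaces $C_d$ of polynomials of degree at most $d$ in a set of generators. There is a $d_0$ such that $\partial^\alpha$ maps $C_d\otimes R_L$ into $C_{d+d_0}\otimes R_L$ for all $d$ and all $|\alpha|<T'L$. The vanishing of these derivatives on $S\times\Sigma_j$ amounts to at most $(T'L)^m\dim C_{d+d_0}\dim R'_L$ linear conditions. Since $\dim C_{d+d_0}/\dim C_d$ tends to $1$, there is a non-zero solution $P$ for large $d$. For $j\geqslant m$, take $P_j=P$.

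Let $j<m$, and let $\nu$ be the order of $P$ along $S\times V_j$. Restriction to a general fibre shows $\nu\leqslant L\deg\Gr_j$. At a point of $S\times(V_j\setminus\Sigma_j)$, the $j$ equations $\langle\xi,\omega\rangle=0$ have the independent differentials $\kappa(\xi)$ along the leaf, where $\xi$ runs through a basis of $N$. So the $\partial_i$ span the normal space there. Hence some $\partial^\alpha P$ with $|\alpha|=\nu$ does not vanish identically on $S\times V_j$, and we take this derivative for $P_j$.
\end{proof}

\section{The mass formula}

This section counts the points of height $m+1$ and draws the consequences.

\subsection{The statement}

Call a versal family with big monodromy \emph{prepared} if the following hold. It has coordinates and a basis as in Section 4. The conclusions of Lemmas \ref{lem:compact} and \ref{lem:AS} hold. Finally, $S$ is the complement in $\bS$ of an effective divisor $A$ such that $A$ and $A+\lambda$ are very ample. Every versal family with big monodromy becomes prepared after localising, since the earlier conditions survive the shrinking needed for the last.

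\begin{theo}\label{thm:main}
Let $X\to S$ be a prepared family of Calabi--Yau $n$-folds, with $n\geqslant3$. For large $p$, only finitely many points of $S(k)$ are supersingular. As $p\to\infty$, the number of points of $S(k)$ of height $m+1$ is
\[
\bigl(\lambda^m+o(1)\bigr)\,p^{m(m+1)/2}.
\]
\end{theo}

The constant $\lambda^m$ is positive by Lemma \ref{lem:compact}. Up to normalisation, it is the Weil--Petersson volume of $S(\CC)$.

\subsection{The proof}

The points of type $j$ form a constructible subset of $Z_j$. If it were infinite, it would contain a smooth curve, on which $N_j$ is horizontal and lies in $\Sigma_j$. This contradicts Lemmas \ref{lem:codim} and \ref{lem:mult}(a), and the first assertion follows.

For the second, we cut the strata down to curves. Let $1\leqslant h\leqslant m$. Let $\Lambda\subseteq\bS_k$ be the intersection of $m-h$ general divisors, each taken from $|A|$ or from $|A+\lambda|$. Let $\gamma\colon\Gamma\to\bS_k$ be the normalisation of the closure of a component of the curve $Z_h\cap\Lambda$. Its general point has height $h$. We omit $\gamma^*$ from the notation for bundles and their degrees.

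The bundles $N_1\subset\dots\subset N_h$ and $I_1\subset\dots\subset I_{h-1}$ extend uniquely to subbundles of $Q$ and $E$ on $\Gamma$. It remains true that $N_{j+1}$ is the preimage of $F^*I_j$. For $v\in\Gamma$ and $j<h$, let $z_j(v)$ be the order at $v$ of $\det N_j\to\det I_j$; in particular $z_0(v)=0$. Let $z_h(v)$ be the order of $u_h$. Write $z_j=\sum_vz_j(v)$ and $d_j=-\deg N_j$. Then \eqref{eq:Q} gives
\begin{equation}\label{eq:degrees}
d_{j+1}=p(\deg\lambda+d_j-z_j)\quad(0\leqslant j<h),\qquad
z_h=d_h-d_{h-1}-\deg\lambda.
\end{equation}
Eliminating the $d_j$, we obtain
\begin{equation}\label{eq:mass}
(p^h-1)\deg\lambda=\sum_{v\in\Gamma}\mu(v),
\end{equation}
where
\[
\mu(v)=z_h(v)+\sum_{j=1}^{h-1}p^{h-j}\bigl(z_j(v)-z_{j-1}(v)\bigr).
\]
Let $a(v)$ be the order of $A$ at $v$. Let $e(v)$ be the multiplicity of the branch, that is, the order at $v$ of the maximal ideal of $\gamma(v)$. If $\gamma(v)\notin S$, then $e(v)\leqslant a(v)$.

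\begin{lemm}\label{lem:local}
For large $p$ and $1\leqslant j\leqslant h$, we have $z_j(v)\leqslant c\,(a(v)+e(v))$. The constant does not depend on $p$, $\Lambda$, $\Gamma$ or $v$.
\end{lemm}

The branch may be wildly ramified, so that differentiation along it loses too much. We compare two nearby points on it instead.

\begin{proof}
Put $b=a(v)+e(v)$. By induction, we may assume $z_i(v)\leqslant cb$ for all $i<j$.

\emph{Step 1: relations that do not depend on $p$.}
If $j<h$, let $W=S\times\Sigma_j$. If $j=h$, let $W$ be the family of the schemes $(S\cap\Lambda)\times V_h$, over a dense affine open set $B$ of parameters for which $\dim\Lambda=h$. In both cases Lemma \ref{lem:mult} applies. Fix $q$ as there, and assume $p\geqslant2q+2$.

Fix a finite cover of $\bS$ by affine open sets $U$ on which $A$ has an equation and $H$ has a basis adapted to the Hodge filtration. Over $U\cap S$, the Grassmann bundle is covered by affine charts. Their points are pairs $(x,y)$, where $y$ is an $r\times j$ matrix with isotropic span in which a prescribed submatrix is the identity. Let $w(y)$ be the list of the entries in the row that belongs to $\lambda^{-1}$, together with, if $j<h$, the $j\times j$ minors of the rows that belong to $E$. Then $W$ is defined by $w(y)$ and, if $j=h$, by the equations $g$ of $\Lambda$.

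Let $\Pi=\Pi(x,\eps)$ be the Taylor polynomial of degree $q$ of parallel transport from $x$. Modulo $(\eps)^{q+1}$, the leaf through $(x,y)$ is given by the span of $\Pi y$. The list $w$ transforms linearly under a change of basis of the span. So Lemma \ref{lem:mult}(b) gives relations
\begin{equation}\label{eq:relation}
\chi_i(\eps_i)\in\bigl(w(y),\,w(\Pi y),\,g,\,\tau g\bigr)+(\eps)^{q+1}
\end{equation}
in the polynomial ring over the coordinate ring of the chart times $B$. We fix these finitely many relations, with their coefficients, before choosing $p$.

\emph{Step 2: two points.}
Choose $U$ containing $\gamma(v)$, and a parameter $s$ at $v$. For an irrational number $\theta>1$, give $k[\![s,\delta]\!]$ the monomial valuation with $\ord s=1$ and $\ord\delta=\theta$. We work in its fraction field. The order of a vector or list is the least order of an entry, and \emph{integral} means of non-negative order.

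Put $x=\gamma(s)$ and $x'=\gamma(s+\delta)$. The substitution $s\mapsto s+\delta$ preserves orders. Write $N_i,I_i$ for the fibres at $x$, and $N'_i,I'_i$ for those at $x'$. Any of our fixed functions has order at least $-cb$ when evaluated at $x$, $x'$, an integral matrix $y$ and a point of $B(k)$.

Let $\rho$ be the order at $(x,x')$ of the ideal $\mathcal I$ of the diagonal of $U$. As a function of $\theta$, it is the minimum of finitely many expressions $i+l\theta$ with $l\geqslant1$ and $i+l\geqslant e(v)$, and $e(v)\theta$ is among them. Its possible values are therefore dense in $(e(v),\infty)$. We choose $\theta$ so that
\[
c_0b<\rho<c_0b+1.
\]
Here $c_0$ is a constant that is large compared with the constants $c$ below, none of which depends on it.

Put $\eps_i=t_i(x')-t_i(x)$. Then $\ord\eps\geqslant\rho-cb$, and hence $\ord(\Pi-1)\geqslant\rho-cb$. Over $U\cap S$, the differences of the coordinates generate $\mathcal I/\mathcal I^2$. Thus $\rho\geqslant\min(\ord\eps,2\rho)-cb$, and so
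\begin{equation}\label{eq:eps}
\ord\eps\leqslant\rho+cb.
\end{equation}

\emph{Step 3: the subspaces are almost parallel.}
We claim that for $i\leqslant j$ and every integral $\xi\in N_i$, there is a $\xi'\in N'_i$ with
\begin{equation}\label{eq:parallel}
\ord(\Pi\xi-\xi')\geqslant(q+1)\rho-cb.
\end{equation}
By Lemma \ref{lem:compact}, there is a basis $\psi_0,\dots,\psi_m$ of $Q$ near $\gamma(v)$ such that $\psi_0$ generates $N_1$ and the others lift the Frobenius pullback of the basis of $E$. Over $S$, the bundle $N_1$ is horizontal, and the $\psi_l$ are horizontal modulo $N_1$. Regard $\Pi\psi_l(x)-\psi_l(x')$ as a section of the second pullback of $H/N_1$ on the product. Since $q<p$, it vanishes modulo $\mathcal I^{q+1}$ over $S\times S$. Its poles come from $\Pi$ alone, so they are cleared by powers of the equations of $A$ which do not depend on $p$. The resulting section vanishes modulo $\mathcal I^{q+1}$ also at the boundary, because the infinitesimal neighbourhoods of the diagonal have no embedded components. Thus
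\begin{equation}\label{eq:psi}
\Pi\psi_l(x)\equiv\psi_l(x')\pmod{N'_1}
\end{equation}
up to an error of order at least $(q+1)\rho-cb$. This proves the claim for $i=1$.

Suppose that it holds for some $i<j$. The integral vectors of $N_{i+1}$ are integral combinations of $\psi_0(x)$ and of the vectors $\sum_{l\geqslant1}\beta_l^p\psi_l(x)$, where $\beta\in I_i$ is integral. Such a $\beta$ is the image of some $\eta\in N_i$ with $\ord\eta\geqslant-z_i(v)\geqslant-cb$. The claim for $i$ and the estimate for $\Pi-1$ give an $\eta'\in N'_i$ with
\[
\ord(\eta-\eta')\geqslant\rho-cb\geqslant\rho/2.
\]
Its image $\beta'\in I'_i$ satisfies $\ord(\beta_l^p-(\beta'_l)^p)\geqslant p\rho/2\geqslant(q+1)\rho$. Since $\sum_l(\beta'_l)^p\psi_l(x')$ lies in $N'_{i+1}$, the claim for $i+1$ follows from \eqref{eq:psi}.

\emph{Step 4: comparison of orders.}
Let $y$ be a basis of $N_j$ over $k[\![s]\!]$ which lies in one of the charts. Then $\ord w(y)=z_j(v)$. By \eqref{eq:parallel}, the matrix $\Pi y$ agrees to order $(q+1)\rho-cb$ with an integral matrix $y'$ whose columns lie in $N'_j$. These columns are integral combinations of those of $y(s+\delta)$, so $\ord w(y')\geqslant z_j(v)$. If $j=h$, then $g(x)=g(x')=0$, and Taylor's formula gives $\ord\tau g\geqslant(q+1)\rho-cb$. Now \eqref{eq:relation} yields
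\[
\ord\chi_i(\eps_i)\geqslant\min\bigl(z_j(v),(q+1)\rho\bigr)-cb.
\]
Choose $i$ with $\ord\eps_i=\ord\eps$. This order is irrational, because $\eps_i$ is a multiple of $\delta$ in $k[\![s,\delta]\!]$ divided by a power of $s(s+\delta)$. The coefficients of $\chi_i$ take their values in $k(\!(s)\!)$, where orders are integers. So the non-zero terms of $\chi_i(\eps_i)$ have distinct orders. As $\chi_i$ is monic, \eqref{eq:eps} gives
\[
\ord\chi_i(\eps_i)\leqslant q\ord\eps_i\leqslant q\rho+cb.
\]
For $c_0>2c$, the two inequalities force $z_j(v)\leqslant q\rho+2cb$. This is bounded by a constant multiple of $b$.
\end{proof}

In particular, the boundary contributes little to \eqref{eq:mass}:
\begin{equation}\label{eq:boundary}
\sum_{\gamma(v)\notin S}|\mu(v)|\leqslant c\,p^{h-1}\deg A.
\end{equation}
This suffices for all strata but the last. Let $\bZ_h$ be the closure of $Z_h$ in $\bS_k$.

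\begin{lemm}\label{lem:classes}
Let $1\leqslant h\leqslant m$, and let $D$ be a monomial of degree $m-h+1$ in $A$ and $\lambda$. Then
\[
D\cdot\bZ_h=p^{h(h-1)/2}\bigl(D\cdot\lambda^{h-1}+O(1/p)\bigr).
\]
\end{lemm}

\begin{proof}
This is clear for $h=1$. Assume it for some $h<m$. A general $\Lambda$ avoids the finitely many supersingular points. By Bertini's theorem it is transverse to $Z_h$ and $Z_{h+1}$, and it meets $\bZ_h\setminus Z_h$ and $\bZ_{h+1}\setminus Z_{h+1}$ properly. If $\gamma(v)\in S$, then $\gamma(v)$ has finite height at least $h$, so it lies in $Z_h$. By Lemma \ref{lem:strata}, we have $\mu(v)=1$ if $\gamma(v)\in Z_{h+1}$, and $\mu(v)=0$ otherwise. Summing \eqref{eq:mass} and \eqref{eq:boundary} over the components $\Gamma$ gives
\[
\Lambda\cdot\bZ_{h+1}=(p^h-1)\,\lambda\cdot\Lambda\cdot\bZ_h+O\bigl(p^{h-1}A\cdot\Lambda\cdot\bZ_h\bigr).
\]
This proves the formula for $h+1$ when $D$ is a monomial in $A$ and $A+\lambda$. The general case follows by linearity.
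\end{proof}

From now on $h=m$, and the supersingular points can no longer be avoided.

\begin{lemm}\label{lem:ss}
For every integer $T\geqslant1$ there is a constant $c_T$ such that, for $p$ large in terms of $T$,
\[
\sum_{\gamma(v)\in S\text{ supersingular}}|\mu(v)|\leqslant\Bigl(\frac cT+\frac{c_T}p\Bigr)p^m\deg A.
\]
The constant $c$ does not depend on $T$.
\end{lemm}

\begin{proof}
Put $N_{m+1}=Q$ and $d_{m+1}=-\deg Q$. On $Z_m$ we then have a horizontal isotropic flag $N_1\subset\dots\subset N_{m+1}$. For $1\leqslant j\leqslant m+1$, take $L$ and $P_j$ from Lemma \ref{lem:aux}. Evaluation at $N_j$ gives a rational section $P_j(N_j)$ of $(\det N_j)^{-L}$ on $\Gamma$. Its poles are bounded by $c_TA$.

This section is not zero. By Lemma \ref{lem:codim}, the flags with $N_{m-1}\subseteq\Fil^1$ form an irreducible subvariety of codimension $m-1$ in $S\times\Fl$. It maps onto $S\times V_j$ if $j<m$, and onto $S\times\Gr_j$ if $j\geqslant m$. So $P_j$ cuts out in it a subscheme of codimension at least $m$ in $S\times\Fl$. By Lemma \ref{lem:mult}(a), that subscheme does not contain our flag along any component of $Z_m$.

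Suppose that $x=\gamma(v)$ has type $j$. Let $Z=Z_j$ if $j\leqslant m$, and let $Z=S_k$ if $j=m+1$. A neighbourhood of $v$ maps to the smooth variety $Z$, and $N_j$ is the pullback of a horizontal subbundle on $Z$. There we have
\[
\nabla\bigl((\partial^\alpha P_j)(N_j)\bigr)=\sum_i(\partial_i\partial^\alpha P_j)(N_j)\,dt_i.
\]
Since $N_j\in\Sigma_j$ at $x$, all derivatives of $P_j(N_j)$ of order less than $TL$ vanish at $x$. For $p>TL$, the section therefore vanishes to order at least $TL$ at $x$, and to order at least $TL\,e(v)$ at $v$. Counting zeros on $\Gamma$ gives
\[
TL\sum_{\gamma(v)\text{ of type }j}e(v)\leqslant L\,d_j+c_T\deg A.
\]

The degrees of $\lambda$ and $E$ are $O(\deg A)$, as $A$ is ample. Hence \eqref{eq:degrees} gives $d_j\leqslant cp^j\deg A$ for $j\leqslant m$, and \eqref{eq:Q} gives $d_{m+1}\leqslant cp\deg A$. At a point of type $j\leqslant m$ we have $z_i(v)=0$ for $i<j$, so Lemma \ref{lem:local} gives $|\mu(v)|\leqslant cp^{m-j}e(v)$. At a point of type $m+1$, only $z_m(v)$ contributes, and $|\mu(v)|\leqslant c\,e(v)$. The lemma follows by summing over $j$.
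\end{proof}

If $\gamma(v)\in S$ has finite height, then by Lemma \ref{lem:strata} we have $\mu(v)=1$ for height $m+1$ and $\mu(v)=0$ for height $m$. Every point of height $m+1$ occurs exactly once in this way, since $Z_m$ is smooth. Sum \eqref{eq:mass} over the components of $\bZ_m$, and apply \eqref{eq:boundary} and Lemmas \ref{lem:classes} and \ref{lem:ss}. The number of points of height $m+1$, divided by $p^{m(m+1)/2}$, then differs from $\lambda^m$ by at most $c/T+c_T/p$. Let first $p$ and then $T$ tend to infinity. This proves Theorem \ref{thm:main}.

\subsection{Examples}

We first return to families that have not been prepared.

\begin{prop}\label{prop:all}
Let $X\to S$ be a versal family of Calabi--Yau $n$-folds with big monodromy, where $n\geqslant3$. For large $p$ and every $1\leqslant h\leqslant m+1$, the locus of height $h$ in $S_k$ is non-empty and smooth of codimension $h-1$.
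\end{prop}

\begin{proof}
Theorem \ref{thm:main}, applied to a prepared localisation, gives a point of height $m+1$. It lies on every $Z_h$, and all points near it have finite height. By Lemma \ref{lem:strata}, the dimension drops at each step from $Z_h$ to $Z_{h+1}$, so every smaller height occurs nearby. The locus of height $h$ is open in $Z_h$.
\end{proof}

For hypersurfaces, the count extends to the entire moduli space.

\begin{prop}\label{prop:hyp}
Let $n\geqslant3$ and $m=\binom{2n+3}{n+1}-(n+2)^2$. For all but finitely many $p$, the finite heights of smooth hypersurfaces of degree $n+2$ in $\PP^{n+1}$ over $\overline\FF_p$ are exactly $1,\dots,m+1$. There is a rational number $C_n>0$ such that the number of projective equivalence classes of height $m+1$ is
\[
\bigl(C_n+o(1)\bigr)\,p^{m(m+1)/2}.
\]
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{prop:all} for a slice and the bound in \cite{GK:CY}. Let $M$ be the coarse moduli space of smooth hypersurfaces, and let $S$ be a prepared localisation of a slice. The map $S\to M$ is quasi-finite and dominant. So it is finite \'etale, of some degree $\nu$, over a dense open subset $M'$. Theorem \ref{thm:main} gives the formula with $C_n=\lambda^m/\nu$, once we know that the points outside $M'$ are negligible.

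Finitely many slices cover $M$. In each of them, the preimage of $M\setminus M'$ lies in a fixed hypersurface of the affine space of dimension $m$. The locus of height at least $m+1$ is defined by $m$ polynomials of degrees at most $p-1,\dots,p^m-1$ in the coefficients of the form. This follows from Stienstra's formula for the logarithm \cite{Stienstra}, and also from \cite[Theorem C]{KTY}. By Lemma \ref{lem:strata}, the points of height $m+1$ are isolated zeros of these polynomials in the slice. On a fixed variety of dimension $m-1$, B\'ezout's inequality bounds the number of isolated zeros by a constant times the product of the $m-1$ largest degrees. This is $O(p^{m(m+1)/2-1})$.
\end{proof}

\begin{exam*}
For quintic threefolds, $m=101$. In large characteristic all heights up to $102$ occur, and the number of quintics of height $102$ is asymptotic to $C_3\,p^{5151}$. For sextic fourfolds, all heights up to $427$ occur.
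\end{exam*}

Finally, the argument of \cite{Szymik} turns these varieties into cohomology theories.

\begin{prop}\label{prop:spectra}
In the situation of Proposition \ref{prop:all}, for every $h\leqslant m+1$ there are a fibre of height $h$ and an even periodic ring spectrum with the following properties. Its ring $\pi_0$ is the universal deformation ring of that fibre, and its formal group is the Artin--Mazur formal group of the universal deformation.
\end{prop}

\begin{proof}
Take a point of height $h$. The deformation ring is the completed local ring of $S$ over the Witt vectors of $k$, so it is regular. Let $v_1,v_2,\dots$ be the usual coefficients of the $p$-series. For $j\leqslant h$, the ideal $(p,v_1,\dots,v_{j-1})$ defines $Z_j$ as a set, and so it has codimension $j$. Hence $p,v_1,\dots,v_{h-1}$ is a regular sequence. As $v_h$ is a unit, Landweber's exact functor theorem \cite{Landweber} applies.
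\end{proof}

\end{document}
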